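\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\del}{\partial}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\inte}{\mathrm{int}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
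\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Local semistable reduction at monomial valuations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kedlaya's theorem that an overconvergent $F$-isocrystal
admits local semistable reduction at every monomial valuation. The $p$-adic local
monodromy theorem is not assumed, for either true or fake annuli. Starting from the
slope filtration of Frobenius, we remove wild ramification at the valuation by an
elementary inequality for Taylor coefficients. Kronecker's approximation theorem
then carries the conclusion to nearby divisors.
\end{abstract}

\tableofcontents

\section{Introduction}

The semistable reduction theorem says that an overconvergent $F$-isocrystal
acquires a logarithmic extension with nilpotent residues after an alteration.
Kedlaya proved it in the series \cite{part1, part2, part3, part4}, by turning it
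into a local question at each valuation of the function field. The main theorem of
the third paper \cite[Theorem~6.3.1]{part3} answers that question at monomial
valuations, and is the base case of the induction in the fourth.
Here we prove this theorem again, in the same generality
(Theorem~\ref{T:main}), without using any result of \cite{part3}.

\subsection{Earlier approaches}

The argument of \cite{part3} has two stages. First, the local monodromy theorem
for fake annuli \cite{fake} makes the isocrystal unipotent at the valuation itself,
after a finite cover. That theorem combines the slope filtration theorem
\cite{slope} with a generalization of Tsuzuki's unit-root theorem \cite{tsuzuki}.
Second, the conclusion is spread to nearby valuations by showing that the highest
ramification break is a piecewise affine function with rational coefficients.
This takes a structure theorem for convex functions, decomposition theorems for
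differential modules, and Frobenius antecedents in several variables.
Toroidal resolution then produces a smooth model.

Kedlaya later found a second proof of the whole semistable reduction theorem
\cite[Theorem~3.1.3, Remark~3.1.4]{families}. It goes through a relative local
monodromy theorem, which is in turn built on a strong form of the local monodromy
theorem, valid without Frobenius structure and over nondiscretely valued fields.
Related problems at monomial valuations arise in the recent work of
Diao--Moon--Yao \cite{dmy} and Du \cite{du}. Both papers use the theorem for fake
annuli, together with a $p$-adic Fuchs theorem in several variables.

\subsection{Two convexity estimates}

From \cite{part3} we keep the two-stage plan and the idea of using the convexity
of $g(x)$, the negative logarithm of the normalized generic radius of convergence
at the polyradius $|t_i| = p^{-x_i}$. The valuation corresponds to a ray
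$\RR_{>0}\lambda$, where the entries of $\lambda$ are linearly independent over
$\QQ$. The simplification is that each stage only has to deliver an inequality.

In the first stage we show that $g(s\lambda) = O(s^2)$ after a finite cover. No
horizontal sections are constructed. On the graded pieces of the slope filtration,
a finite cover makes all nonconstant Taylor coefficients divisible by $p^8$.
Convexity then shows that halving $s$ divides their growth exponent by at least
$4$ (Proposition~\ref{P:halving}). This takes the place of Tsuzuki's theorem and its
generalization. Trivializing Frobenius modulo a fixed power of $p$ is also the
starting point of \cite{tsuzuki}, and of Christol's proof of the same theorem
\cite{christol}.

In the second stage we choose integer vectors $w$ at a very small distance from the
ray. By convexity, the break along the divisor defined by $w$ is less than $1/d$,
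where $d$ is the rank. By the one-variable theory it has denominator at most $d$,
so it is zero. Any $n$ such vectors which surround the ray, and whose determinant
is prime to $p$, define the required cover by an explicit monomial formula.
Playing Diophantine approximation against integrality in this way is a familiar
device in birational geometry; see for instance \cite{cascini-lazic, li-xu}.

We quote three substantial results of $p$-adic analysis: the one-variable theory
of Christol and Mebkhout (Theorem~\ref{T:cm}), the slope filtration theorem for
Frobenius modules without connection (Theorem~\ref{T:slope}), and the criterion
for logarithmic extension (Theorem~\ref{T:log}). The last two also underlie
\cite{part3}, as do our geometric inputs \cite{dejong, knaf-kuhlmann}. The first
replaces the comparison of radii of convergence with Galois ramification made there.

\subsection{Structure of the paper}

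Section~\ref{sec:radii} defines the function $g$ and proves the halving inequality.
Section~\ref{sec:frob} uses Frobenius to verify the hypothesis of that inequality
on a finite cover. Section~\ref{sec:main} sets up the geometry, passes from the
valuation to divisors, and proves the theorem.

\begin{notation}
Let $k$ be a field of characteristic $p>0$. Let $K$ be a complete discretely valued
field of characteristic $0$, with valuation ring $\gotho$, uniformizer $\pi$ and
residue field $k$. Fix a power $q$ of $p$ and a continuous lift
$\sigma_K: K \to K$ of the $q$-power map. We normalize $|p| = p^{-1}$, take
logarithms to the base $p$, and put $\log^+ = \max\{0,\log\}$. The norm of a matrix
is the largest norm of an entry. Bases are written as rows.
\end{notation}

\section{Radii of convergence}
\label{sec:radii}

This section concerns connections alone; Frobenius appears only in the theorem
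quoted at the end.

\subsection{Gauss norms and Taylor coefficients}

\begin{defn}
For a formal series $f = \sum_{J \in \ZZ^n} c_J t^J$ over $K$ and $x \in \RR^n$, put
\[
|f|_x = \sup_J |c_J|\, p^{-J \cdot x} \in [0,+\infty].
\]
Being a supremum of affine functions, $\log |f|_x$ is convex in $x$.
We say $f$ \emph{converges at $x$} if $|c_J| p^{-J\cdot x} \to 0$.
Such series lie in the completion $\calH_x$ of $K(t_1,\dots,t_n)$ for the Gauss
norm $|\cdot|_x$. Put
\[
\del_i = \frac{\del}{\del t_i}, \qquad \theta_i = t_i \del_i, \qquad
T_{i,m} = \frac{t_i^m \del_i^m}{m!} = \binom{\theta_i}{m}.
\]
These operators act on any module with connection, where they obey the Leibniz rule
\begin{equation} \label{eq:leibniz}
T_{i,m}(f\bv) = \sum_{l=0}^m T_{i,m-l}(f)\, T_{i,l}(\bv).
\end{equation}
Since $T_{i,m} t^J = \binom{J_i}{m} t^J$, the operator $T_{i,m}$ does not increase
$|\cdot|_x$ on series. By \eqref{eq:leibniz}, the same holds on $\calH_x$.
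\end{defn}

\begin{defn} \label{D:g}
Let $V$ be a finite dimensional $\calH_x$-vector space with integrable connection.
Choose a norm on $V$, write $\|\cdot\|$ for the operator norm, and put
\[
g_i(V) = \limsup_{m \to \infty} \frac{1}{m} \log^+ \|T_{i,m}\|, \qquad
g(V) = \max_i g_i(V).
\]
These numbers do not depend on the norm. The number $p^{-g(V)}$ is the normalized
generic radius of convergence of \cite[\S 4.2]{part3}; for $n=1$ it is the
intrinsic generic radius of \cite{book}.
\end{defn}

The following properties are classical.

\begin{lemma} \label{L:basic}
Let $V \neq 0$ be as in Definition~\ref{D:g}.
\begin{enumerate}
\item[(a)]
Suppose that finitely many $\be_a \in V$ and $\be_a^\vee \in V^\vee$ satisfy
$\bv = \sum_a \be_a^\vee(\bv)\be_a$ for all $\bv \in V$ (for example, a basis and
its dual). Put $G_{i,m} = (\be_a^\vee(T_{i,m}\be_b))_{a,b}$. For the norm
$|\bv| = \max_a |\be_a^\vee(\bv)|_x$, we have
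\[
|G_{i,m}|_x / |G_{i,0}|_x \leq \|T_{i,m}\| \leq \max_{l \leq m} |G_{i,l}|_x.
\]
Hence $g_i(V) = \limsup_m \frac{1}{m} \log^+ |G_{i,m}|_x$.
\item[(b)]
If $V' \subseteq V$ is stable under the connection, then
$g(V) = \max\{g(V'), g(V/V')\}$.
\item[(c)]
If $\theta$ is a $\ZZ$-linear combination of the $\theta_i$, then
$\limsup_m \frac{1}{m}\log^+ \|\binom{\theta}{m}\| \leq g(V)$.
\item[(d)]
Let $h \geq 1$ be a power of $p$. If $\|T_{i,m}\| \leq 1$ for $m \leq h$, then
$\log \|T_{i,m}\| \leq \frac{m}{(p-1)h}$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the first inequality comes from applying $T_{i,m}$ to the $\be_b$, and the
second from \eqref{eq:leibniz}.

For (b), note that $|m!|^{1/m} \to p^{-1/(p-1)}$. So
$g_i(V) = \log^+(p^{1/(p-1) - x_i} \rho_i)$, where $\rho_i$ is the spectral radius
of $\del_i$ on $V$. The spectral radius of a bounded block triangular operator is
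the maximum of those of its diagonal blocks.

For (c), regard $\binom{\theta}{m}$ as a polynomial in $\theta_1,\dots,\theta_n$.
It is integer-valued of degree at most $m$, so it is a $\ZZ$-linear combination of
products $T_{1,m_1} \cdots T_{n,m_n}$ with $\sum_i m_i \leq m$. For each
$\epsilon > 0$, these products have norm $O(p^{m(g(V)+\epsilon)})$.

For (d), write $m = ah+b$ with $0 \leq b < h$. Then
\[
\frac{\del_i^m}{m!} = \frac{(h!)^a\, b!}{m!}
\left( \frac{\del_i^h}{h!} \right)^a \frac{\del_i^b}{b!}.
\]
By Legendre's formula, the scalar on the right has the same absolute value as
$1/a!$. Since $\|T_{i,l}\| = |t_i|_x^l \|\del_i^l/l!\|$ for every $l$, we get
$\|T_{i,m}\| \leq |a!|^{-1} \leq p^{a/(p-1)}$.
\end{proof}

\subsection{The halving inequality}

\begin{defn}
For $\lambda \in (0,+\infty)^n$, let $\calR^\lambda$ be the ring of series which
converge at $s\lambda$ for all sufficiently small $s>0$. Let
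$\calR^{\lambda,\inte}$ be the subring defined by $|f|_0 \leq 1$, that is, by having
coefficients in $\gotho$. We have
\begin{equation} \label{eq:limit}
\lim_{s \to 0^+} |f|_{s\lambda} = |f|_0 \qquad (f \in \calR^\lambda).
\end{equation}
Indeed, the lower limit is at least each $|c_J|$, and the upper limit is at most
$|f|_0$ by convexity.

A \emph{$\nabla$-module} over $\calR^\lambda$ is a finite free module $P$ with
integrable connection. Its connection matrices converge at $s\lambda$ for small
$s>0$, and so define a connection over $\calH_{s\lambda}$; we write $g_P(s\lambda)$
for its invariant $g$. We say $P$ is \emph{constant modulo $p^8$} if it has a basis
on which the matrices $G_{i,m}$ of the $T_{i,m}$ satisfy $|G_{i,m}|_0 \leq p^{-8}$
for all $i$ and all $m \geq 1$.
\end{defn}

\begin{prop} \label{P:halving}
If $P$ is constant modulo $p^8$, then $g_P(s\lambda) = O(s^2)$ as $s \to 0^+$.
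\end{prop}
\begin{proof}
Fix $i$ and drop it from the notation. Choose $s_0>0$ such that $G_1$, and hence
every $G_m$, converges at $s\lambda$ for $0 < s \leq s_0$. Put
\[
\gamma(s) = \sup_{m \geq 1} \frac{1}{m} \log^+ |G_m|_{s\lambda}
\qquad (0 \leq s \leq s_0).
\]
This is finite, because $|m!\,G_m|_{s\lambda} \leq \max\{1, |G_1|_{s\lambda}\}^m$.
It is convex and nonnegative with $\gamma(0) = 0$, so it is nondecreasing and tends
to $0$ with $s$. By Lemma~\ref{L:basic}(a), it is enough to show that
$\gamma(s) = O(s^2)$. This follows by iteration from
\begin{equation} \label{eq:halving}
\gamma(s/2) \leq \gamma(s)/4 \qquad \mbox{whenever $\gamma(s) \leq 8$}.
\end{equation}

To prove \eqref{eq:halving}, we may assume $\gamma(s) > 0$. Let $h \geq 1$ be the
power of $p$ with $h \leq 8/\gamma(s) < ph$. By convexity between $0$ and $s\lambda$,
\[
\log |G_m|_{s\lambda/2} \leq \tfrac{1}{2}\bigl(-8 + m\gamma(s)\bigr) \leq 0
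\qquad (1 \leq m \leq h).
\]
Parts (a) and (d) of Lemma~\ref{L:basic}, applied at $s\lambda/2$, now give
\[
\gamma(s/2) \leq \frac{1}{(p-1)h} < \frac{p}{p-1} \cdot \frac{\gamma(s)}{8}
\leq \frac{\gamma(s)}{4}. \qedhere
\]
\end{proof}

\subsection{The one-variable case}

\begin{theorem}[Christol--Mebkhout] \label{T:cm}
Let $K'$ be a complete discretely valued extension of $K$. Let $N$ be a vector
bundle of rank $d$ with connection on an annulus $\epsilon < |u| < 1$ over $K'$,
and let $g_N(s)$ be its invariant $g$ at $|u| = p^{-s}$. Assume that
$g_N(s) \to 0$ as $s \to 0^+$.
\begin{enumerate}
\item[(a)]
There is a rational number $\beta \geq 0$, with denominator at most $d$, such that
$g_N(s) = \beta s$ for small $s>0$.
\item[(b)]
Suppose that $\beta = 0$, and that near $|u|=1$, $N$ is isomorphic to its pullback
along the map given by $u \mapsto u^q$ and an isometric endomorphism of $K'$.
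Then for some $\ell \geq 1$ prime to $p$, the pullback of $N$ along
$u \mapsto u^\ell$ is unipotent (a successive extension of trivial connections)
near $|u|=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), see \cite[Th\'eor\`eme~4.2-1]{cm3} or \cite[\S 12.6]{book}.
Part (b) is a case of the $p$-adic Fuchs theorem \cite{cm2}; see
\cite[13.6.1, 13.6.2]{book}.
\end{proof}

\section{Frobenius structures along an irrational ray}
\label{sec:frob}

We now show that a $\nabla$-module with Frobenius structure becomes, on a finite
cover, a successive extension of modules which are constant modulo $p^8$.

\subsection{The slope filtration}

\begin{hypothesis}
In Section~\ref{sec:frob}, assume that $k$ is algebraically closed; we may then
take $\pi$ fixed by $\sigma_K$. Assume also that $\lambda \in (0,+\infty)^n$ is
\emph{irrational}, meaning that its entries are linearly independent over $\QQ$.
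\end{hypothesis}

The ring $\calR^{\lambda,\inte}$ is then a discrete valuation ring with uniformizer
$\pi$. Its residue field $E_\lambda$ is the completion of $k(t_1,\dots,t_n)$ for
the valuation with $v(t_i) = \lambda_i$. Define
$\varphi(\sum c_J t^J) = \sum \sigma_K(c_J) t^{qJ}$, so that
$|\varphi(f)|_x = |f|_{qx}$. With this Frobenius lift, $\calR^{\lambda,\inte}$ and
$\calR^\lambda$ are the rings $\Gamma_{\mathrm{con}}$ and
$\Gamma_{\mathrm{an,con}}$ which \cite{slope} attaches to $E_\lambda$; the
dictionary is in \cite[\S 2]{fake}.

\begin{theorem}[Kedlaya] \label{T:slope}
The ring $\calR^\lambda$ is a B\'ezout domain. Let $N$ be a finite free
$\calR^\lambda$-module, with a $\varphi$-semilinear endomorphism $F$ taking a basis
to a basis. Then there are an $F$-stable filtration
$0 = N_0 \subset \cdots \subset N_l = N$ with free successive quotients, an integer
$h \geq 1$, and integers $c_1 < \cdots < c_l$, such that $\pi^{-c_a}F^h$ acts on
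some basis $\be_a$ of $N_a/N_{a-1}$ by a matrix $\Phi_a$ invertible over
$\calR^{\lambda,\inte}$.
\end{theorem}
\begin{proof}
See \cite[Theorems~2.9.6, 6.3.3, 6.4.1 and Proposition~6.3.5]{slope}.
\end{proof}

\begin{defn}
An \emph{$(F,\nabla)$-module} over $\calR^\lambda$ is a $\nabla$-module with an
endomorphism $F$ as in Theorem~\ref{T:slope}, such that
$\theta_i F = qF\theta_i$ for all $i$. A \emph{unit-root lattice} in a
$\nabla$-module is the $\calR^{\lambda,\inte}$-span $\Lambda$ of a basis, subject to
two conditions. It is stable under the $\theta_i$; and for some $h \geq 1$ it
carries a $\varphi^h$-semilinear endomorphism $F$, taking a basis of $\Lambda$ to
a basis of $\Lambda$, with $\theta_i F = q^h F \theta_i$.
\end{defn}

The next statement is standard (compare \cite[Theorem~5.2.1]{fake}).

\begin{cor} \label{C:filtration}
Every $(F,\nabla)$-module over $\calR^\lambda$ is a successive extension of
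$\nabla$-modules admitting unit-root lattices.
\end{cor}
\begin{proof}
Apply Theorem~\ref{T:slope}, and replace $F,\varphi,q$ by their $h$-th powers.
By induction on $l$, it suffices to show that each $\theta = \theta_i$ preserves the
$\calR^{\lambda,\inte}$-span of $\be_1$. Let $a \geq 1$ be minimal with
$\theta N_1 \subseteq N_a$, and write $\theta\be_1 = \be_a B$ in $N_a/N_{a-1}$.
The relation $\theta F = qF\theta$ gives
\[
B = q\pi^{c_a-c_1} \Phi_a\, \varphi(B)\, \Phi_1^{-1} - B',
\]
where $B' = 0$ if $a>1$ and $B' = \theta(\Phi_1)\Phi_1^{-1}$ if $a=1$.
By \eqref{eq:limit} for $\Phi_a$ and $\Phi_1^{-1}$, for all small $s>0$ we have
\[
|B|_{s\lambda} \leq \max\{ |q|^{1/2} |B|_{qs\lambda},\ |B'|_{s\lambda} \}.
\]
Applying this at $s, s/q, s/q^2, \dots$ and using \eqref{eq:limit} again, we obtain
$|B|_0 \leq |B'|_0$. If $a>1$, then $B=0$, contrary to minimality. So $a=1$ and
$|B|_0 \leq 1$.
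\end{proof}

\subsection{Unit-root lattices on a finite cover}

\begin{defn}
Let $u_1,\dots,u_n$ be new variables, and let $\mu \in (0,+\infty)^n$ be irrational.
A \emph{monomial substitution} is an assignment
\[
t_i \mapsto \varepsilon_i u^{a_i}, \qquad
\varepsilon_i \in \gotho[[u_1,\dots,u_n]]^\times, \quad a_i \in \ZZ_{\geq 0}^n,
\quad a_i \cdot \mu = \lambda_i.
\]
The image of $t^J$ has coefficients in $\gotho$, and its norm at $s\mu$ is
$|t^J|_{s\lambda}$. So termwise substitution defines maps
$\calR^\lambda \to \calR^\mu$ and $\calR^{\lambda,\inte} \to \calR^{\mu,\inte}$, and
a continuous embedding $E_\lambda \to E_\mu$. Connections pull back by the chain rule
\begin{equation} \label{eq:chain}
\theta'_j := u_j \frac{\del}{\del u_j} = \sum_i \frac{\theta'_j(t_i)}{t_i}\, \theta_i,
\end{equation}
whose coefficients lie in $\gotho[[u_1,\dots,u_n]] \subset \calR^{\mu,\inte}$.
\end{defn}

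\begin{prop} \label{P:cover}
Let $P$ be a $\nabla$-module over $\calR^\lambda$ with a unit-root lattice $\Lambda$.
There is a finite separable extension $E'$ of $E_\lambda$ with the following
property. For every monomial substitution such that $E_\mu/E_\lambda$ is finite
separable and contains a copy of $E'$, the pullback of $P$ to $\calR^\mu$ is
constant modulo $p^8$.
\end{prop}
\begin{proof}
Replacing $\varphi$ and $q$ by powers, we may assume $h=1$. Let $\Gamma$ be the
$\pi$-adic completion of $\calR^{\lambda,\inte}$. The Frobenius lift $\varphi$
extends uniquely to each finite unramified extension of $\Gamma$. Over one such
extension, $\Lambda$ acquires a basis $\be$ with
\begin{equation} \label{eq:fixed}
F\be \equiv \be \pmod{p^8}.
\end{equation}
This is the usual argument \cite[\S 4.1]{katz}. Modulo $\pi$ it is Lang's theorem.
If $F\be = \be(1+\pi^r C)$ with $r \geq 1$, then $\be(1+\pi^r Z)$ is fixed modulo
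$\pi^{r+1}$ once $Z - \varphi(Z) \equiv C \pmod{\pi}$, and this is a system of
separable equations. Let $E'$ be the residue field of the extension so obtained.

Given a substitution as in the statement, let $\Gamma'$ be the $\pi$-adic completion
of $\calR^{\mu,\inte}$. It is the unramified extension of $\Gamma$ with residue field
$E_\mu$. Extend $\varphi$ to $\Gamma'$ (it need not send $u_j$ to $u_j^q$), and extend
$F$ semilinearly to $\Lambda' = \Lambda \otimes \Gamma'$. Then $\Lambda'$ has a basis
$\be$ satisfying \eqref{eq:fixed}. This condition depends only on $\be$ modulo $p^8$,
so we may take $\be$ to be a basis of $\Lambda \otimes \calR^{\mu,\inte}$.

Fix $j$, and put $\theta' = \theta'_j$ and $T_m = \binom{\theta'}{m}$.
By \eqref{eq:chain}, $\theta'$ preserves $\Lambda'$. We claim that
\begin{equation} \label{eq:contract}
\theta' F^r \Lambda' \subseteq \pi^r \Lambda' \qquad (r \geq 0).
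\end{equation}
For $\bv \in \Lambda$, we have $\theta' F^r \bv \in q^r \Lambda'$ by
\eqref{eq:chain} and the relation $\theta_i F^r = q^r F^r \theta_i$. It remains to
see that $\theta'\varphi^r(z) \in \pi^r\Gamma'$ for all $z \in \Gamma'$.
Writing $\varphi(z) = z^q + \pi z'$, we have
\[
\theta'\varphi^{r+1}(z) = q\,\varphi^r(z)^{q-1}\, \theta'\varphi^r(z)
+ \pi\, \theta'\varphi^r(z'),
\]
so this follows by induction on $r$.

Now fix $m \geq 1$. By \eqref{eq:fixed}, for each $r$ we can write
$\be = (F^r\be)(1 + p^8 Z_r)$ with $Z_r$ a matrix over $\Gamma'$. By the Leibniz rule,
\[
T_m \be = p^8 (F^r \be)\, T_m(Z_r) + \sum_{l=1}^m T_l(F^r\be)\, T_{m-l}(1+p^8 Z_r).
\]
Every $T_l$ preserves $\Gamma'$, so the first term lies in $p^8\Lambda'$.
For $l \geq 1$ we have $l!\,T_l = (\theta'-l+1)\cdots(\theta'-1)\theta'$, so by
\eqref{eq:contract} the sum lies in $(\pi^r/m!)\Lambda'$. Taking $r$ large, we conclude
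that the matrix of $T_m$ on $\be$ is divisible by $p^8$.
\end{proof}

\section{Local semistable reduction}
\label{sec:main}

After the usual geometric reductions, we apply the preceding results in local
coordinates and prove the theorem.

\subsection{Logarithmic extensions}

\begin{defn}
A \emph{smooth pair} $(Y,D)$ is a smooth irreducible variety with a strict normal
crossings divisor. Let $\calE$ be an isocrystal on $Y \setminus D$ overconvergent
along $D$. It is \emph{log-extendable} if it extends to a convergent log-isocrystal
on $(Y,D)$ with nilpotent residues. This property is preserved by pullback along
morphisms of smooth pairs \cite[Remark~3.2.3]{part2}.

Let $Z$ be a component of $D$. Near its generic point, choose a smooth affine formal
lift of $Y$ with \'etale coordinates, one of which, say $u$, cuts out $Z$. There the
tube of $Z$ is a product $Q \times \{|u|<1\}$, and $\calE$ gives a connection on
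$Q \times \{\epsilon < |u| < 1\}$. Extending scalars to the completion $K_Z$ of
$\Frac \calO(Q)$ for the supremum norm, we get a connection on an annulus over $K_Z$,
called the \emph{generic fibre} of $\calE$ along $Z$.
\end{defn}

\begin{theorem}[Kedlaya] \label{T:log}
The isocrystal $\calE$ is log-extendable if and only if its generic fibre along each
component of $D$ is unipotent near $|u|=1$. The latter condition is independent of
the choices made, and may be checked after extending $K$.
\end{theorem}
\begin{proof}
See \cite[Theorem~6.4.5]{part1}, together with
\cite[Propositions~3.4.3, 4.4.1, 4.4.4 and Remark~3.4.4]{part1}.
\end{proof}

\begin{hypothesis} \label{H:main}
From now on, let $X$ be a smooth irreducible $k$-variety of dimension $n$, open and
dense in a $k$-variety $\overline{X}$. Let $\calE$ be an $F$-isocrystal of rank
$d \geq 1$ on $X$, overconvergent along $\overline{X} \setminus X$; we write $\calE$
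for its pullbacks as well. Let $v$ be a valuation on $k(X)$ over $k$, centered on
$\overline{X}$, which is \emph{monomial}: it is real-valued, of rational rank $n$,
and has residue field $k$.
\end{hypothesis}

\begin{defn} \label{D:semistable}
A \emph{quasiresolution} of $(\overline{X}, \overline{X} \setminus X)$ is an
alteration $f: X_1 \to \overline{X}$, generically \'etale if $k$ is perfect, together
with a projective compactification $\overline{X_1}$ of $X_1$ such that
$(\overline{X_1}, \overline{X_1} \setminus f^{-1}(X))$ is a smooth pair.
Following \cite[Definitions~3.3.1, 3.4.3]{part2}, we say $\calE$ \emph{admits local
semistable reduction at $v$} if there are a quasiresolution and an open
$U \subseteq X_1$, on which every extension of $v$ is centered, such that $\calE$ is
log-extendable on $(U, U \setminus f^{-1}(X))$.

For imperfect $k$, it is understood that $k$ may first be replaced by some
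$k^{1/q^r}$, as in \cite[Theorem~2.4.4]{part4}. Otherwise quasiresolutions need not
exist at all, as a regular nonsmooth curve shows.
\end{defn}

Since $v$ has residue field $k$, the variety $X$ is geometrically integral, and any
extension of $v$ to $\overline{k}(X)$ is monomial over $\overline{k}$. We extend the
coefficients of $\calE$ to the completion of the direct limit of
$K^{\mathrm{unr}}$ under $\sigma_K$, whose residue field is $\overline{k}$.
The following reduction uses the arguments of \cite[\S 3]{part2}.

\begin{lemma} \label{L:reduction}
Suppose that over $\overline{k}$ there are a smooth pair $(Y,D)$ and a generically
\'etale morphism $Y \to \overline{X}$, carrying $Y \setminus D$ into $X$, such that
some extension of $v$ is centered on $Y$ and $\calE$ is log-extendable on $(Y,D)$.
Then $\calE$ admits local semistable reduction at $v$.
\end{lemma}
\begin{proof}
First let $k$ be perfect. The pair and the morphism descend to a finite extension of
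$k$, and log-extendability descends by Theorem~\ref{T:log}. So we may regard $(Y,D)$
as a smooth pair over $k$. Embed $Y$ as a dense open in a variety $\overline{Y}$
proper over $\overline{X}$, and let $L$ be the Galois closure of $k(Y)/k(X)$.
By taking the closure of a graph, choose an alteration $W \to \overline{X}$ with
function field $L$, such that each $k(X)$-embedding $\tau: k(Y) \to L$ comes from a
morphism $W \to \overline{Y}$. De Jong's theorem \cite[Theorem~4.1]{dejong}, applied to
$W$ and the preimage of $\overline{X} \setminus X$, gives a quasiresolution
$f: X_1 \to \overline{X}$ with $\overline{X}$-morphisms $f_\tau: X_1 \to \overline{Y}$.

Put $U = \bigcup_\tau f_\tau^{-1}(Y)$. Since $f$ is proper and the extensions of $v$
to $L$ are conjugate, every extension of $v$ to $k(X_1)$ is centered on $U$.
Let $Z$ be a component of $U \setminus f^{-1}(X)$, with generic point in
$f_\tau^{-1}(Y)$. Near that point, $f_\tau^{-1}(D)$ is a proper closed subset
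containing $Z$, so it equals $Z$. Thus $f_\tau$ is a morphism of smooth pairs there,
and $\calE$ is log-extendable near the generic point of $Z$.
By Theorem~\ref{T:log}, $\calE$ is log-extendable on $U$.

For general $k$, apply this over the perfect closure. The quasiresolution and $U$
descend to some $k^{1/q^r}$, and so does log-extendability by Theorem~\ref{T:log}.
The condition on centers is unaffected by purely inseparable base change.
\end{proof}

\subsection{Charts at a monomial valuation}

In this subsection, $k$ is algebraically closed.

\begin{defn}
A \emph{chart} $(Y,t)$ consists of an irreducible affine variety $Y$, a generically
\'etale morphism $Y \to \overline{X}$, an extension of $v$ to $k(Y)$, and an \'etale
map $t = (t_1,\dots,t_n): Y \to \AAA^n$, such that:
\begin{itemize}
\item $t^{-1}(0)$ is a single point $y$, which is the center of $v$;
\item $\lambda = (v(t_1),\dots,v(t_n))$ is irrational;
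\item the locus $t_1 \cdots t_n \neq 0$ maps into $X$.
\end{itemize}
Since $k[t_1,\dots,t_n]$ is $v$-adically dense in $\calO_{Y,y}$, the completion of
$k(Y)$ is $E_\lambda$.
\end{defn}

\begin{lemma} \label{L:charts}
Charts exist. Moreover, let $(Y,t)$ be a chart, and let $L/k(Y)$ be a finite separable
extension with a chosen extension of $v$. Then there is a chart $(Y',u)$ over $Y$ with
valued function field $L$, on which each $t_i$ is a unit times a monomial in
$u_1,\dots,u_n$.
\end{lemma}
\begin{proof}
We use local uniformization in the following form
\cite[Theorem~1.1]{knaf-kuhlmann}. Given a monomial valuation on a function field and
a finite set $S$ of nonzero elements of its valuation ring, there is a model on which
the center is a smooth closed point, with local parameters in which each element of
$S$ is a unit times a monomial.

For the first claim, take an affine neighborhood of the center of $v$ in
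$\overline{X}$. Let $S$ consist of generators of its coordinate ring, a nonzero
function on it vanishing outside $X$, and $n$ elements with positive values
independent over $\QQ$. For the second, note that $v$ is monomial on $L$, and let $S$
consist of generators of $\calO(Y)$ and the $t_i$. In both cases the values of the $n$
parameters span a group of rank $n$, so a small affine neighborhood of the center is
a chart.
\end{proof}

\begin{defn} \label{D:realization}
Given a chart, let $\Spf A$ be the lift of $Y$ which is \'etale over
$\Spf \gotho\langle t_1,\dots,t_n\rangle$, and let $\varphi$ be its Frobenius lift with
$\varphi(t_i) = t_i^q$. For rational $\delta>0$, let $V_\delta$ be the affinoid
$|t_1\cdots t_n| \geq p^{-\delta}$ in its generic fibre, and put
\[
\Delta_\delta = \{x \in (0,+\infty)^n : \|x\| < \delta\},
\qquad \|x\| = x_1 + \cdots + x_n.
\]
The tube of $y$ is the open unit polydisc. So each $f \in \calO(V_\delta)$ has a
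Laurent expansion which converges at every $x \in \Delta_\delta$, with $|f|_x$ at most
the supremum norm of $f$.

For small $\delta$, $\calE$ is realized by a finite projective
$\calO(V_\delta)$-module $M$ with integrable connection, which has a Frobenius
structure over $V_{\delta/q}$. We put
\[
g(x) = g(M \otimes \calH_x) \qquad (x \in \Delta_\delta).
\]
\end{defn}

\begin{lemma} \label{L:convex}
The function $g$ is convex, and there is $C>0$ such that $g(x) \leq C\|x\|$ for all
$x \in \Delta_\delta$ close to $0$.
\end{lemma}
\begin{proof}
As $M$ is projective, we can choose the $\be_a$ and $\be_a^\vee$ of
Lemma~\ref{L:basic}(a) in $M$ and $M^\vee$, independently of $x$. Then each $g_i$ is
an upper limit of the convex functions $\frac{1}{m}\log^+|G_{i,m}|_x$, so $g$ is convex.

By overconvergence \cite[Th\'eor\`eme~2.2.13]{berthelot}, \cite[\S 4.3]{lestum}, for
each $\eta \in (0,1)$ there is $\delta' \leq \delta$ such that
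$|\del_i^m \be_a/m!|\,\eta^m \to 0$ on $V_{\delta'}$. Then $g \leq -\log \eta$ on
$\Delta_{\delta'}$, so $g(x) \to 0$ as $x \to 0$. Choose $C > 1/\delta$ such that
$g(x) \leq 1$ for $\|x\| \leq 1/C$. Convexity along rays gives $g(x) \leq C\|x\|$ in
the same range.
\end{proof}

\begin{prop} \label{P:good chart}
There is a chart for which $g(s\lambda) = O(s^2)$ as $s \to 0^+$.
\end{prop}
\begin{proof}
Start with any chart $(Y,t)$. The module $M \otimes \calR^\lambda$ is finite projective
over a B\'ezout domain, hence free, so it is an $(F,\nabla)$-module. Filter it by
Corollary~\ref{C:filtration}. Choose a finite separable extension $E'/E_\lambda$ as in
Proposition~\ref{P:cover}, large enough for all the graded pieces. By Krasner's lemma,
$E'$ is the completion of a finite separable extension $L/k(Y)$ at an extension of $v$.

Take $(Y',u)$ as in Lemma~\ref{L:charts}, with lift $\Spf A'$, and put
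$\mu = (v(u_1),\dots,v(u_n))$. By \'etaleness, $Y' \to Y$ lifts to a map $A \to A'$
sending each $t_i$ to a unit times a monomial in the $u_j$. The realization $M'$ of
$\calE$ on $Y'$ is the pullback of $M$. On Laurent expansions, this map is a monomial
substitution with $E_\mu = E'$. So by Proposition~\ref{P:cover},
$M' \otimes \calR^\mu$ is a successive extension of $\nabla$-modules which are constant
modulo $p^8$. By Proposition~\ref{P:halving} and Lemma~\ref{L:basic}(b), the chart
$(Y',u)$ has the required property.
\end{proof}

\subsection{From the valuation to divisors}

\begin{lemma} \label{L:kronecker}
Let $\lambda \in (0,+\infty)^n$ be irrational, and let $\epsilon > 0$. There are
$w_1,\dots,w_n \in \ZZ_{>0}^n$ such that:
\begin{enumerate}
\item[(a)] $w_j = h_j\lambda + z_j$ for some $h_j > 0$ and $z_j \in \Delta_\epsilon$;
\item[(b)] $\det(w_1,\dots,w_n) \equiv 1 \pmod{p}$;
\item[(c)] $\lambda$ is a linear combination of the $w_j$ with positive coefficients.
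\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. Consider the bases
$(z_1,\dots,z_n)$ of $\RR^n$, with all $z_j \in \Delta_\epsilon$, in which $\lambda$ has
positive coordinates. They form an open set, which is nonempty because we can perturb
the basis $(\epsilon e_j/2)_j$ into it.

By Kronecker's theorem \cite[Theorem~444]{hardy-wright}, the ray $\RR_{>0}\lambda$ is
dense in $\RR^n/p\ZZ^n$. So we can choose such a basis of the form
$z_j = w_j - h_j\lambda$, with $w_j \in e_j + p\ZZ^n$ and $h_j>0$. This gives (a) and
(b), and the entries of $w_j$ are positive by (a). Finally, if
$\lambda = \sum_j a_j z_j$, then $\sum_j a_j w_j = (1 + \sum_j a_j h_j)\lambda$, which
gives (c).
\end{proof}

\begin{theorem} \label{T:main}
Under Hypothesis~\ref{H:main}, the $F$-isocrystal $\calE$ admits local semistable
reduction at the monomial valuation $v$.
\end{theorem}
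\begin{proof}
We verify the hypothesis of Lemma~\ref{L:reduction}, so we may assume that $k$ is
algebraically closed. Take a chart $(Y,t)$ as in Proposition~\ref{P:good chart}, a
constant $C$ as in Lemma~\ref{L:convex}, and vectors $w_j = (w_{j1},\dots,w_{jn})$ as in
Lemma~\ref{L:kronecker} with $\epsilon = 1/(Cd)$. By convexity, for small $s>0$,
\begin{equation} \label{eq:small break}
g(sw_j) \leq \tfrac{1}{2} g(2sh_j\lambda) + \tfrac{1}{2} g(2sz_j)
\leq O(s^2) + Cs\|z_j\| < s/d.
\end{equation}

For $\ell \geq 1$ prime to $p$, let $Y_\ell$ be the base change of $t: Y \to \AAA^n$
along the map $\AAA^n \to \AAA^n$ given by
\begin{equation} \label{eq:cover}
t_i = \prod_{j=1}^n u_j^{\ell w_{ji}} \qquad (i=1,\dots,n).
\end{equation}
Then $u_1,\dots,u_n$ are \'etale coordinates on $Y_\ell$, so $Y_\ell$ is smooth and
$D_\ell = \{u_1\cdots u_n = 0\}$ has strict normal crossings. By
Lemma~\ref{L:kronecker}(b), $Y_\ell \setminus D_\ell$ is finite \'etale over the locus
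$t_1\cdots t_n \neq 0$ in $Y$. All the $w_{ji}$ are positive, so the divisor
$Z_j = \{u_j=0\}$ is $\{y\} \times \AAA^{n-1}$. Formula \eqref{eq:cover} also defines a
formal lift of $Y_\ell \to Y$, compatible with the Frobenius lifts
$u_j \mapsto u_j^q$ and $t_i \mapsto t_i^q$.

First take $\ell=1$, and let $N_j$ be the generic fibre of $\calE$ along $Z_j$. It is a
connection with Frobenius structure on an annulus in the variable $u_j$. Its field of
constants $K_{Z_j}$ is the completion of $K(u_a : a \neq j)$ for the Gauss norm with all
$|u_a|=1$. The Gauss norm with $|u_j| = p^{-s}$ over $K_{Z_j}$ restricts to
$|\cdot|_{sw_j}$ on $K(t_1,\dots,t_n)$. So at this radius, $N_j$ is a scalar extension of
$M \otimes \calH_{sw_j}$, on which $u_j \del/\del u_j$ acts as $\sum_i w_{ji}\theta_i$.
Parts (a) and (c) of Lemma~\ref{L:basic}, together with \eqref{eq:small break}, give
\[
g_{N_j}(s) \leq g(sw_j) < s/d \qquad \mbox{for small $s>0$}.
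\]
Thus the number $\beta$ of Theorem~\ref{T:cm}(a) is less than $1/d$, and so is zero.
By Theorem~\ref{T:cm}(b), there is one $\ell$ prime to $p$ such that each $N_j$ becomes
unipotent after pullback along $u_j \mapsto u_j^\ell$.

For this $\ell$, the generic fibres of $\calE$ along the components of $D_\ell$ are
obtained from these pullbacks by extending the constants, so they are unipotent.
Let $Y'$ be a connected component of $Y_\ell$. It is generically \'etale over
$\overline{X}$, and by Theorem~\ref{T:log}, $\calE$ is log-extendable on
$(Y', Y' \cap D_\ell)$.

Finally, extend $v$ from $k(Y)$ to $k(Y')$ in any way. By \eqref{eq:cover} we have
$\lambda = \sum_j \ell\, v(u_j)\, w_j$, so $v(u_j)>0$ for all $j$ by
Lemma~\ref{L:kronecker}(b) and (c). Since $\calO(Y')$ is generated by $\calO(Y)$ and the
$u_j$, the valuation $v$ is centered on $Y'$. Lemma~\ref{L:reduction} now applies.
\end{proof}

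\begin{remark}
As in \cite[Corollary~6.3.2]{part3}, the reductions summarized in
\cite[Remark~4.3.6]{part2} extend Theorem~\ref{T:main} to all Abhyankar valuations.
Our argument does not address the remaining valuations, which are treated in
\cite{part4}.
\end{remark}

\end{document}
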